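# Bäcklund transformations for constrained flows of the generalized AKNS hierarchy: generating functions in all orders and their rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A residue formula is obtained for the generating functions of Bäcklund transformations (BTs) of the constrained AKNS flows, for arbitrary order $n$ and any reductive Lie algebra. The earlier formulas for these flows covered $sl(2)$ and $n\le2$. A one-point BT is labelled by a coweight; let $k\le n$ be the largest value of a root on it. In explicit Darboux coordinates the generating function is polynomial for $k\le1$ and rational for $k=2$. For $k\ge3$ it satisfies no algebraic equation of degree less than $k(k-1)/2$. Generating functions are also given for the two-point and $m$-times repeated BTs. All of them have the spectrality property.

## 1 Introduction

A Bäcklund transformation of a finite-dimensional integrable system is a canonical map which preserves the integrals and depends on a parameter $\eta$. Kuznetsov and Sklyanin [1] observed that its generating function $S$ has the spectrality property: the point $(\eta,\partial S/\partial\eta)$ lies on the spectral curve. Zeng, Dai and Song [2] constructed one- and two-point BTs for the constrained AKNS flows of every order $n$. They found $S$ and checked spectrality for $n=0,1,2$, by separate calculations, and proposed an extension to binary constrained flows. The first three Kaup–Newell and KdV flows are treated in [3]. BTs for the $sl(2)$ Gaudin magnet and the Lagrange chain are given in [4, 5].

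Canonicity itself is known much more generally, through translations on Jacobians [6], the $r$-matrix [7] and Hecke correspondences [8]. Spectrality is proved in [6] for Mumford systems of any genus. To our knowledge, however, these approaches have not produced a closed formula for $S$ in arbitrary order, or decided when $S$ is rational.

We do both here. The formula covers the flows of [2], the binary flows of the multicomponent and matrix AKNS hierarchies, and the flows of every simple Lie algebra. The rationality criterion is sharp, and its rational case includes $G_2$, $F_4$ and $E_8$, which have no nonzero coweight with $k\le1$.

Several tools are borrowed. Describing the symplectic form by residues of a dressing matrix is in the spirit of [9]. Triangular coordinates on orbits of jet groups appear in [10]. Our one-point Darboux matrices are points of the generalized slices of [11], and for $k=1$ they have the oscillator form of [12, 13]. Proposition 1 below is a version of the known canonicity and spectrality results; the new statements are Theorems 1 and 2.

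Section 2 introduces the flows and their Darboux coordinates. Section 3 gives the formula and the rationality criterion for one-point BTs. Two-point BTs are treated in section 4 and repeated BTs in section 5.

## 2 High-order constrained flows of the generalized AKNS hierarchy

Let $G$ be a connected complex reductive matrix group, with Lie algebra $\mathfrak g$, Cartan subalgebra $\mathfrak h$ and nondegenerate invariant form $\langle\,,\rangle$. Put $z=1/\lambda$. For a Laurent series $X$ in $z$, let $X_+$ be its polynomial part in $\lambda$ and $[z^i]X$ its coefficient of $z^i$. Set $(X,Y)=[z]\langle X,Y\rangle$.

Let $K$ be the group of $G$-valued formal series $1+O(z)$. We use Birkhoff's theorem in the following form [14]. In an algebraic family of loops in $G(\mathbb C((z)))$, those of the form $Pg$, with $P\in G(\mathbb C[\lambda])$ and $g\in K$, form a Zariski open set. On it the factors are unique and depend regularly on the parameters. The same holds for the order $gP$.

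Fix a polynomial
$$Q=Q_n\lambda^n+\dots+Q_0,\qquad Q_i\in\mathfrak h,$$
whose coefficients all lie in the centre of the centralizer $\mathfrak l$ of $Q_n$. Write $\mathfrak g=\mathfrak n_+\oplus\mathfrak l\oplus\mathfrak n_-$, where $\mathfrak l\oplus\mathfrak n_\pm$ are opposite parabolic subalgebras. Let $K_+,K_0,K_-$ be the corresponding subgroups of $K$. Each element of $K$ factors uniquely into elements of these three, in any prescribed order.

Let $W_1,\dots,W_N$ be symplectic representations of $G$, with forms $\omega$ and moment maps $\langle \mathsf m(w),X\rangle=\frac12\omega(Xw,w)$. Choose Lagrangian splittings $W_j=W_j^+\oplus W_j^-$, where $W_j^\pm$ are stable under opposite Borel subalgebras containing $\mathfrak h\oplus\mathfrak n_\pm$. For example, separate the positive and negative weights and split the zero weight space.

The phase space is $\mathcal O\times W_1\times\dots\times W_N$, where $\mathcal O=\{(\mathrm{Ad}_gQ)_+:g\in K\}$. The Lax matrix is
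$$M=V+\sum_{j=1}^N\frac{\mathsf m(w_j)}{\lambda-\lambda_j},\qquad V\in\mathcal O,\quad w_j\in W_j, \tag{2.1}$$
with distinct $\lambda_j$. We call the point $V=Q$, $w_j=0$ the vacuum.

Since $\mathrm{ad}\,Q_n$ is invertible on $\mathfrak n_\pm$, one can solve order by order for
$$M=\mathrm{Ad}_g\Delta,\qquad g\in K,\quad \Delta\in\mathfrak l((z)),\quad\Delta_+=Q. \tag{2.2}$$
Here $g$ is unique up to a right factor in $K_0$. The symplectic form is $d\Theta$, where
$$\Theta=(Q,g^{-1}dg)+\tfrac12\sum_j\omega(w_j,dw_j),\qquad (Q,g^{-1}dg)=(M,dg\,g^{-1}). \tag{2.3}$$

For a polynomial $E(\lambda)$ with values in the centre of $\mathfrak l$, put $U=(\mathrm{Ad}_gE)_+$. The constrained flow is
$$M'=[U,M],\qquad w_j'=U(\lambda_j)w_j. \tag{2.4}$$
Its Hamiltonian is $(E,\Delta)$. Indeed, the contraction of (2.4) with $d\Theta$ is
$$(\mathrm{Ad}_gE-U,dV)+\sum_j\langle U(\lambda_j),d\mathsf m(w_j)\rangle=(\mathrm{Ad}_gE,dM)=d(E,\Delta).$$

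To obtain coordinates on $\mathcal O$, factor $g$ in two ways:
$$g=x\,u\,\ell_+=y\,v\,\ell_-,\qquad x,v\in K_+,\quad y,u\in K_-,\quad \ell_\pm\in K_0. \tag{2.5}$$
Let $\xi=\sum_{i=1}^n\xi_iz^i$ and $\zeta=\sum_{i=1}^n\zeta_iz^i$ be the truncations of $\log x$ and $\log y$.

Comparison of coefficients shows that $V$ determines $g$ modulo $z^{n+1}$, up to a right factor in $K_0$. It also shows that $u\bmod z^{n+1}\mapsto\nu=(\mathrm{Ad}_uQ)_+-Q$ is a polynomial isomorphism onto the $\mathfrak n_-$-valued polynomials of degree less than $n$. Since $V=(\mathrm{Ad}_x(Q+\nu))_+$, the pair $(\xi,\nu)$ gives global coordinates on $\mathcal O$.

Define an $\mathfrak n_-$-valued polynomial $\pi$ of degree less than $n$ by $(\pi,d\xi)=-(\nu,e^{-\xi}de^{\xi})$. Similarly, define an $\mathfrak n_+$-valued $\varrho$ by $(\varrho,d\zeta)=(\mathrm{Ad}_vQ,e^{-\zeta}de^{\zeta})$. Substitution of (2.5) gives
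$$(Q,g^{-1}dg)=-(\pi,d\xi)+d(Q,\log\ell_+)=(\varrho,d\zeta)+d(Q,\log\ell_-). \tag{2.6}$$
Thus $(\xi,\pi)$ and $(\zeta,\varrho)$ are two global polynomial Darboux charts.

The same description shows that a series $X$ has $X_+\in\mathcal O$ with coordinate $\xi$ if and only if
$$\mathrm{Ad}_{e^{-\xi}}X\in Q+\Lambda_-,\qquad \Lambda_\pm=\lambda^{n-1}\mathfrak n_\pm[[z]]+z\mathfrak g[[z]]. \tag{2.7}$$
The criterion for $\zeta$ uses $e^{-\zeta}$ and $\Lambda_+$.

We single out two examples.

**(1)** The flows of [2] have $G=SL_2$, $Q=-\lambda^n\sigma_3$, $E=-\lambda\sigma_3$ and $U=\begin{pmatrix}-\lambda&q\\r&\lambda\end{pmatrix}$. Here $w_j=(\phi_{1j},\phi_{2j})^T$, the form $\omega$ is the determinant, and $W^+$ is the first coordinate line. We take $\langle X,Y\rangle=\gamma\,\mathrm{tr}XY$, so that the coupling constant $\alpha$ of [2] is $1/(2\gamma)$. The entries $X_i$ of $\xi_i$ and $Y_i$ of $\zeta_i$ begin with
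$$X_1=q/2,\quad X_2=-q'/4,\qquad Y_1=-r/2,\quad Y_2=-r'/4 .$$
If $V_{21}=c_1\lambda^{n-1}+\dots+c_n$, then $(\pi,d\xi)=\sum\pi_i\,dX_i$ with $\pi_i=-\gamma c_{n+1-i}$. For $n\le2$ this gives the symplectic structures of [2].

**(2)** The binary constrained flows have $G=GL_r$ with the trace form. Here $w_j=(\phi_j,\chi_j)$ consists of a column in $W_j^+$ and a row in $W_j^-$, and $\mathsf m(w_j)=\phi_j\chi_j$. The matrix AKNS hierarchy corresponds to repeated eigenvalues of $Q_n$.

## 3 One-point BTs for high-order constrained flows

We first define Darboux matrices with any number of parameters. A coweight is an element $\varpi\in\mathfrak h$ on which all roots take integer values. Conjugation by $(\lambda-\eta)^\varpi$ is single-valued. We fix branches of $\log(\lambda_j-\eta)$, and put $(\lambda-\eta)^\varpi=\lambda^\varpi(1-\eta z)^\varpi$ at infinity.

Take distinct points $\eta_i$, different from the $\lambda_j$, and coweights $\varpi_i$ whose sum $\varpi$ is central in $\mathfrak l$. Let $T$ be the product of a rational $G$-valued function and $\prod_i(\lambda-\eta_i)^{\varpi_i}$. We call $T$ a Darboux matrix for $M$ if the following hold.

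* **(D1)** $T$ is regular and invertible on $\mathbb C$ away from the $\eta_i$. Near $\eta_i$ we have $T=R_i(\lambda-\eta_i)^{\varpi_i}\hat R_i$, with holomorphic $G$-valued $R_i,\hat R_i$.
* **(D2)** $\bar g=Tg\lambda^{-\varpi}$ belongs to $K$.
* **(D3)** $\bar M=TMT^{-1}$ has no pole at any $\eta_i$.

Then $\bar M=\mathrm{Ad}_{\bar g}\Delta$. Hence $\bar M$ is the Lax matrix of the point
$$\bar V=\bar M_+\in\mathcal O,\qquad\bar w_j=T(\lambda_j)w_j,$$
and all Hamiltonians $(E,\Delta)$ are preserved. This is the BT defined by $T$. In a holomorphic family, $R_i$ and $\hat R_i$ are also required to depend holomorphically on the parameters.

Let $h(\lambda)\in\mathfrak h$ be conjugate to the semisimple part of $M(\lambda)$. The spectral curve $\Gamma_\varpi$ is
$$\prod_{\varpi'}\big(\mu-\langle\varpi',h(\lambda)\rangle\big)=0,$$
the product being over the Weyl orbit of $\varpi$. For $GL_r$ and $\varpi=\mathrm{diag}(1,0,\dots,0)$ this is $\det(M-\mu)=0$.

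**Proposition 1.** *For every $n\ge0$ and every holomorphic family of BTs,*
$$\bar\Theta-\Theta=-\sum_i\mu_i\,d\eta_i,\qquad \mu_i=\langle\varpi_i,\mathrm{Ad}_{\hat R_i}M\rangle\big|_{\lambda=\eta_i}, \tag{3.1}$$
*and $(\eta_i,\mu_i)\in\Gamma_{\varpi_i}$. In particular, for fixed $\eta_i$ the BTs are canonical and map solutions of (2.4) to solutions.*

*Proof.* From $T=\bar g\lambda^\varpi g^{-1}$ we get
$$(M,T^{-1}dT)=(\bar M,d\bar g\,\bar g^{-1})-(M,dg\,g^{-1}).$$
The left side is the sum of the finite residues of the rational function $\langle M,T^{-1}dT\rangle$. The residue at $\lambda_j$ is
$$\langle\mathsf m(w_j),T^{-1}dT(\lambda_j)\rangle=\tfrac12\omega(w_j,dw_j)-\tfrac12\omega(\bar w_j,d\bar w_j).$$
Therefore, without using (D3),
$$\bar\Theta-\Theta=\mathcal R:=\sum_i\operatorname*{Res}_{\lambda=\eta_i}\langle M,T^{-1}dT\rangle. \tag{3.2}$$
Near $\eta_i$,
$$\langle M,T^{-1}dT\rangle=\langle\bar M,dR_iR_i^{-1}\rangle-\frac{\langle\varpi_i,\mathrm{Ad}_{\hat R_i}M\rangle}{\lambda-\eta_i}d\eta_i+\langle M,\hat R_i^{-1}d\hat R_i\rangle .$$
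By (D3) only the middle term has a pole, which proves (3.1).

Condition (D3) also places $\mathrm{Ad}_{\hat R_i}M(\eta_i)$ in the parabolic subalgebra on which $\mathrm{ad}\,\varpi_i$ has nonnegative eigenvalues. The parabolic subgroup preserves $\langle\varpi_i,\cdot\rangle$ on this subalgebra. It conjugates our element into a Borel subalgebra containing $\mathfrak h$, so $(\eta_i,\mu_i)\in\Gamma_{\varpi_i}$. ∎

We now take one point $\eta$ and put $t=\lambda-\eta$. Choose $\mathfrak n_+$ so that its roots are nonnegative on $\varpi$. Let $\mathfrak g=\bigoplus_{|i|\le k}\mathfrak g_i$ be the grading by $\mathrm{ad}\,\varpi$, where
$$k=\max_\alpha\alpha(\varpi).$$
For the rest of this section we assume $n\ge1$ and $k\le n$.

Let $\mathfrak b$ be the space of $\bigoplus_{i>0}\mathfrak g_{-i}$-valued polynomials whose $\mathfrak g_{-i}$-component has degree less than $i$. We look for
$$T=P\,t^\varpi e^{b},\qquad P\in G(\mathbb C[\lambda]),\quad b\in\mathfrak b. \tag{3.3}$$

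Conjugation by $\lambda^{\varpi}$ maps $K_-K_0$ into $K$, and conjugation by $\lambda^{-\varpi}$ maps $K_+K_0$ into $K$. Since $k\le n$, both map elements $1+O(z^{n+1})$ into $K$. By (2.5), it follows that (D2) is equivalent to the first of the conditions
$$Te^{\xi}\lambda^{-\varpi}\in K,\qquad \lambda^{-\varpi}e^{-\bar\zeta}T\in K, \tag{3.4}$$
and implies the second. Here $\bar\zeta$ is the coordinate of $\bar V$. In (3.4) one may replace $\lambda^{\varpi}$ by $t^\varpi$.

**Lemma 1.** *For $(\xi,\bar\zeta)$ near $0$ there is a unique matrix (3.3) with $b$ near $0$ which satisfies (3.4). It is holomorphic in $(\xi,\bar\zeta,\eta)$, and $P$ is a rational function of $(b,\xi,\eta)$.*

*Proof.* The first condition is the Birkhoff factorization $t^\varpi e^be^\xi t^{-\varpi}=P^{-1}g_1$ with $g_1\in K$. This determines $P$ rationally.

The second condition says that $g_1$ and $e^{\bar\zeta}$ have the same class in the finite-dimensional manifold $K/(K\cap t^\varpi Kt^{-\varpi})$. At $\xi=0$ we have $g_1=\exp(\mathrm{Ad}_{t^\varpi}b)$. The space $\mathrm{Ad}_{t^\varpi}\mathfrak b$ is spanned by $t^{-j}\mathfrak g_{-i}$ with $1\le j\le i$, so it is a complement to the Lie algebra of $K\cap t^\varpi Kt^{-\varpi}$. The implicit function theorem now determines $b$. ∎

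For any $T$ satisfying (3.4) there is a unique Gauss decomposition
$$e^{-\bar\zeta}\,T\,e^{\xi}=v_0\,\ell\,\lambda^\varpi u_0^{-1},\qquad v_0\in K_+,\quad\ell\in K_0,\quad u_0\in K_-. \tag{3.5}$$
Indeed, the first condition gives such a decomposition with $\lambda^\varpi u_0\lambda^{-\varpi}\in K_-$, and the second then gives $u_0\in K_-$.

For the eigenfunctions put
$$F_j=\tfrac12\omega(w_j^+,w_j^-)+\tfrac12\omega(\bar w_j^+,\bar w_j^-).$$
We express $w_j^-$ and $\bar w_j^+$ through $(w_j^+,\bar w_j^-)$ by the linear relation $\bar w_j=T(\lambda_j)w_j$. This is possible when the block $W_j^-\to W_j^-$ of $T(\lambda_j)$ is invertible, in particular near $T=t^\varpi$. Expanding both sides gives
$$\tfrac12\sum_j\big[\omega(\bar w_j,d\bar w_j)-\omega(w_j,dw_j)\big]=\beta-\sum_jdF_j, \tag{3.6}$$
where $\beta=\sum_j[\omega(dw_j^+,w_j^-)+\omega(\bar w_j^+,d\bar w_j^-)]$.

The generating function is
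$$\boxed{S(\xi,\bar\zeta,w^+,\bar w^-;\eta)=\sum_jF_j-(Q,\log\ell)} \tag{3.7}$$
with $T$ from Lemma 1 and $\ell$ from (3.5).

**Theorem 1.**

*(a) Let $(\xi,\bar\zeta)$ be near $0$, and let $w^+,\bar w^-$ be arbitrary. There is exactly one point with coordinates $\xi,w^+$ for which $T$ is a Darboux matrix and whose image has coordinates $\bar\zeta,\bar w^-$. Moreover,*
$$dS=(\pi,d\xi)+(\bar\varrho,d\bar\zeta)+\beta+\mu\,d\eta,\qquad(\eta,\mu)\in\Gamma_\varpi. \tag{3.8}$$
*If $\alpha(Q(\eta))\ne0$ for the roots $\alpha$ of $\mathfrak n_+$, then $S$ generates a biholomorphic canonical map $B(\eta,\varpi)$ between neighbourhoods of the vacuum.*

*(b) If $k\le1$, then (a) holds for all $\xi,\bar\zeta$, and $S$ is a polynomial.*

*(c) If $k=2$, then $S$ is rational.*

*(d) If $k\ge3$, then $S$ is not rational. Its restriction to $w^+=\bar w^-=0$ satisfies no polynomial equation of degree less than $k(k-1)/2$ over $\mathbb C(\xi,\bar\zeta,\eta)$.*

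In (b) and (c), the powers of $\lambda_j-\eta$ occurring in $F_j$ are regarded as coefficients.

*Proof of (a).* The data determine $T$, $w_j$ and $\bar w_j$, so it remains to find $V$. Put $g_0=e^\xi u_0$ and $Z=\mathrm{Ad}_{g_0}^{-1}M-Q$. By (3.5), $T=(e^{\bar\zeta}v_0\ell)\lambda^\varpi g_0^{-1}$.

The set $Q+\Lambda_\pm$ is stable under $K_\pm K_0$. By (2.7), the polynomials $M_+$ and $\bar M_+$ therefore lie in $\mathcal O$, with the prescribed $\xi$ and $\bar\zeta$, exactly when
$$Z\in\Lambda_-,\qquad\mathrm{Ad}_{\lambda^\varpi}Z\in\Lambda_+.$$
Since $k\le n$, inspection of the root components shows that this means $Z_+\in\mathfrak b$. Thus
$$V=\big(\mathrm{Ad}_{g_0}(Q+c)\big)_+,\qquad c\in\mathfrak b. \tag{3.9}$$

Now (D2) holds by (3.4). Condition (D3) requires the $\mathfrak g_{-i}$-component of $\mathrm{Ad}_{e^b}M$ to vanish to order $i$ at $\eta$, for each $i>0$. This is a square linear system for $c$. At $\xi=\bar\zeta=0$ it prescribes the Taylor coefficients of $c$ at $\eta$. Hence it is uniquely and holomorphically solvable nearby.

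Next apply (2.5) to $g$ and $\bar g$:
$$\bar y^{-1}Tx=\bar v\,\bar\ell_-\ell_+^{-1}\lambda^\varpi u^{-1}.$$
This is (3.5) with the full series $x,\bar y$ in place of $e^\xi,e^{\bar\zeta}$. Changing $\log x$ and $\log\bar y$ by $O(z^{n+1})$ preserves (3.4). For fixed $T$, differentiation of the Gauss decomposition gives
$$\delta(Q,\log\ell)=(\mathrm{Ad}_{u_0}Q,x^{-1}\delta x)-(\mathrm{Ad}_{v_0}Q,\bar y^{-1}\delta\bar y).$$
This vanishes for such changes, because $Q$ is orthogonal to $\mathfrak n_\pm$, while $\mathrm{Ad}_{u_0}Q-Q$ and $\mathrm{Ad}_{v_0}Q-Q$ are $O(\lambda^{n-1})$. Since $\langle Q,\cdot\rangle$ is a character of $\mathfrak l$, we obtain
$$(Q,\log\ell)=(Q,\log\bar\ell_-)-(Q,\log\ell_+).$$
Inserting this, (2.6) and (3.6) into (3.1) proves (3.8).

Finally, linearize $\bar M=TMT^{-1}$ at the vacuum, with $\eta$ fixed. Let $\alpha$ be a root of $\mathfrak n_+$ and $i=\alpha(\varpi)$. Using $\delta T\,T^{-1}=\delta P+\mathrm{Ad}_{t^\varpi}\delta b$, we find
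$$\delta\bar V_\alpha\equiv t^i\,\delta V_\alpha,\qquad \delta V_{-\alpha}\equiv t^i\,\delta\bar V_{-\alpha}\pmod{\alpha(Q)}.$$
These components have degree less than $n=\deg\alpha(Q)$, and $t$ is invertible modulo $\alpha(Q)$. So $\delta V=0$ if and only if $\delta\bar V=0$. Also $\delta\bar w_j=(\lambda_j-\eta)^\varpi\delta w_j$. The maps from $(\xi,\bar\zeta,w^+,\bar w^-)$ to the point and to its image thus have injective differentials, and are locally biholomorphic. ∎

We prove (b), (c) and (d) in turn.

**(1) The case $k\le1$.** Let $-a$ be the $\mathfrak g_1$-component of $\xi_1$, and let $b$ be the $\mathfrak g_{-1}$-component of $\bar\zeta_1$. Then
$$T=e^a\,t^\varpi e^b \tag{3.10}$$
satisfies (3.4) for all $\xi,\bar\zeta$. This follows from $\mathrm{Ad}_{t^\varpi}\xi=-a+O(z)$ and $\mathrm{Ad}_{t^{-\varpi}}\bar\zeta=b+O(z)$.

In (3.9), $c$ is a constant in the abelian algebra $\mathfrak g_{-1}$. Hence $(\mathrm{Ad}_{g_0}c)_+=c=\mathrm{Ad}_{e^b}c$, and the linear system for $c$ has unit matrix.

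The $W_j^-$ block of $T(\lambda_j)$ is the product of the blocks of its three factors, and the outer two are unipotent. Its inverse is therefore polynomial in $a,b$. The coefficients of $\log\ell$ are polynomial as well. This proves (b). ∎

For example (2) of section 2, take $\varpi=\mathrm{diag}(1,\dots,1,0,\dots,0)$ and $Q=\mathrm{diag}(Q^{(1)},\dots,Q^{(r)})$. Formula (3.7) becomes
$$S=\sum_j\bar\chi_jT(\lambda_j)\phi_j-\sum_{i=1}^r[z]\,Q^{(i)}\log\frac{\tau_i}{\lambda^{\varpi_{ii}}\tau_{i+1}} .$$
Here $\tau_i$ is the minor of $e^{-\bar\zeta}Te^\xi$ in rows and columns $i,\dots,r$, and $\tau_{r+1}=1$.

For example (1), take $\varpi=\sigma_3/2$. Then (3.10) is the first Darboux matrix of [2], divided by $\sqrt{\lambda-\eta}$. Write $X=\sum X_iz^i$ and $Y=\sum Y_iz^i$ for the entries of $\xi$ and $\bar\zeta$, so that $Y$ now refers to the new variables. For every $n\ge1$,
$$S=\sum_j\Big(\sqrt{\lambda_j-\eta}\,\phi_{1j}\bar\phi_{2j}-\tfrac12Y_1\phi_{1j}^2-\tfrac12X_1\bar\phi_{2j}^2\Big)-2\gamma[z^{n+1}]\log\tau-\frac{\gamma\,\eta^{n+1}}{n+1}, \tag{3.11}$$
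$$\tau=(1+X_1Y)(1+Y_1X)-(\lambda-\eta)XY .$$
With $\rho=X_1Y_1$, the first coefficients are
$$[z^2]\log\tau=\eta\rho+\tfrac12\rho^2,$$
$$[z^3]\log\tau=(\eta+\rho)(X_1Y_2+X_2Y_1)-X_2Y_2-\eta\rho^2-\tfrac23\rho^3 .$$
Taking $\gamma=-2$ for $n=1$ and $\gamma=1$ for $n=2$ recovers the one-point functions $S^{(1)}$ and $S^{(2)}$ of [2]. The first new case, $n=3$, is given by
$$\begin{aligned}[z^4]\log\tau={}&(\eta+\rho)\big[X_1Y_3+X_3Y_1-\rho(X_1Y_2+X_2Y_1)\big]+(\eta+2\rho)X_2Y_2\\&-X_2Y_3-X_3Y_2-\tfrac12\eta^2\rho^2+\tfrac14\rho^4.\end{aligned}$$

**(2) The case $k=2$.** Put $s=t^{-1/2}$ and
$$\tilde x=t^{\varpi/2}e^\xi t^{-\varpi/2},\qquad\tilde y=t^{-\varpi/2}e^{\bar\zeta}t^{\varpi/2}.$$
These are power series in $s$, because $k=2$. They are invariant under $s\mapsto-s$ combined with the automorphism $(-1)^i$ of $\mathfrak g_i$.

For $\kappa\in\mathfrak g_0$, take the Gauss decomposition with respect to $\mathfrak g_{>0}\oplus\mathfrak g_0\oplus\mathfrak g_{<0}$. By the invariance just noted, it has the form
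$$\tilde y\,e^{s^2\kappa}\,\tilde x^{-1}\equiv e^{a_0+sa_1+s^2a_2}\;\ell_0\,e^{s^2\kappa'}\;e^{b_0+sb_1+s^2b_2}\pmod{s^3}.$$
Here $a_0,a_2\in\mathfrak g_2$, $a_1\in\mathfrak g_1$, $b_0,b_2\in\mathfrak g_{-2}$ and $b_1\in\mathfrak g_{-1}$. The constant $\ell_0$ commutes with $\varpi$, and $\kappa'\in\mathfrak g_0$.

The element $\kappa'$ is an affine function of $\kappa$, with coefficients rational in $(\xi,\bar\zeta,\eta)$, and $\kappa'=\kappa$ at $\xi=\bar\zeta=0$. So the linear equation $\kappa'=0$ has a unique solution, which is rational and regular at the origin. With this solution set
$$T=e^{ta_0+a_1+a_2}\;\ell_0\;t^\varpi\,e^{tb_0+b_1+b_2}. \tag{3.12}$$
This has the form (3.3). By construction, $t^{-\varpi/2}Tt^{-\varpi/2}\equiv\tilde ye^{s^2\kappa}\tilde x^{-1}$ modulo $s^3$. Hence
$$e^{-\bar\zeta}Te^\xi=t^{\varpi/2}\exp\big(s^2\kappa+O(s^3)\big)\,t^{\varpi/2}.$$
Conjugation by $t^{\pm\varpi/2}$ fixes $\kappa$ and lowers the order in $s$ by at most two. Both expressions in (3.4) are therefore $1+O(s)$. They are series in $z$, so they lie in $K$.

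By Lemma 1, (3.12) is the required matrix. Thus $S$ is rational, which proves (c). ∎

**(3) The case $k\ge3$.** Suppose that $S$, at $w^+=\bar w^-=0$, satisfies an equation of degree $\delta$. Its restriction to a coordinate subspace then satisfies one of degree at most $\delta$. To see this, clear denominators and set the variables to zero one at a time, first dividing the equation by the largest possible power of that variable.

Choose a root with $\alpha(\varpi)=k$, and restrict to $\xi_i\in\mathfrak g_\alpha$, $\bar\zeta_i\in\mathfrak g_{-\alpha}$. By uniqueness in Lemma 1, the restriction is the generating function for $\mathfrak h+\mathfrak g_\alpha+\mathfrak g_{-\alpha}$. The centre of this algebra contributes only a polynomial in $\eta$. We may thus assume that $G=SL_2$, $\varpi=k\sigma_3/2$ and $N=0$.

Let $\mathbb F=\mathbb C(\xi,\bar\zeta,\eta)$. The algebraic extension $\mathbb F(S)$ is closed under differentiation. By (3.8) it contains $\mu$ and the coefficients of $\pi$, hence those of $V$. Regarding $b$ as a scalar polynomial, (D3) and (3.1) read
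$$V_{21}+2bV_{11}-b^2V_{12}=O(t^k),\qquad\mu=k\gamma\,(V_{11}-bV_{12})\big|_{\lambda=\eta}.$$
Neither $V_{12}(\eta)$ nor $\mu$ vanishes identically, as one sees by expanding at the vacuum. The second equation therefore determines $b(\eta)$, and the first determines the other coefficients of $b$ recursively, all within $\mathbb F(S)$. By Lemma 1, $\mathbb F(S)$ contains the coefficients of the polynomial matrix
$$t^{k/2}T=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$

Conditions (3.4) and the value of the determinant give
$$A\text{ monic of degree }k,\qquad B=-(AX)_+,\qquad C=(AY)_+,\qquad A\mid t^k+BC. \tag{3.13}$$
Only the first $k$ coefficients of the expansions of $X$ and $Y$ in $1/t$ enter. Use these as coordinates, and let $\mathcal Z\subset\mathbb C^{3k}$ be the variety of solutions $(A,X,Y)$ of (3.13).

We claim that $\mathcal Z$ is irreducible of dimension $2k$. It is defined by $k$ equations, so each component has dimension at least $2k$. In place of $(A,X,Y)$ we may use $(A,B,C)$ as coordinates.

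* If $t\nmid A$, then $B$ is invertible modulo $A$ and determines $C$. This part is an open subset of $\mathbb C^{2k}$.
* Suppose $A=t^jA_1$ with $j\ge1$ and $t\nmid A_1$. There are $k-j$ parameters for $A_1$ and $k-j$ for $(B,C)$ modulo $A_1$. There are $j$ more for $(B,C)$ modulo $t^j$, subject to $BC\equiv0$. This part has dimension $2k-j<2k$.

The claim follows. The function $A(X,Y)$ is a local section of the projection $\mathcal Z\to\mathbb C^{2k}$, so its coefficients generate the function field of $\mathcal Z$ over $\mathbb C(X,Y)$. Consequently $\delta$ is at least the degree of this projection.

We count the fibre over $X=Y=1/t$. Write $A=tA_2+a$ with $a$ constant. Then (3.13) becomes $A\mid t^k-A_2^2$, which implies
$$A\mid t^{k+2}-a^2 .$$
For $a=0$ the only possibility is $A=t^k$, and it is a solution.

For $a\ne0$ the two divisibility conditions are equivalent, so
$$A=\frac{t^{k+2}-a^2}{(t-t_0)(t-\varepsilon t_0)},\qquad t_0^{k+2}=a^2,\quad\varepsilon^{k+2}=1,\quad\varepsilon\ne1.$$
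The constant term of $A$ equals $a$ exactly when $a=-\varepsilon t_0^2$. The remaining condition is $t_0^{k-2}=\varepsilon^2$. There are $(k+1)(k-2)$ pairs $(\varepsilon,t_0)$, and each $A$ arises from two of them. The fibre thus has
$$1+\tfrac12(k+1)(k-2)=\tfrac12k(k-1)$$
points.

A holomorphic map from an analytic set of pure dimension $2k$ to $\mathbb C^{2k}$ is open near an isolated point of a fibre. The generic fibre therefore has at least $k(k-1)/2$ points. This proves (d). ∎

## 4 Two-point BTs for high-order constrained flows

A two-point BT has coweights $\varpi_1=-\varpi_2$. We treat at once any number of points with $\sum\varpi_i=0$, for any $n\ge0$ and with no bound on the coweights.

Condition (D2) now says that $T\in K$. Let $\mathcal T$ be the set of matrices satisfying (D1) and (D2); it does not depend on $M$. For $T\in\mathcal T$ factor
$$Te^\xi=\bar x\,u_0\,\ell,\qquad\bar x\in K_+,\quad u_0\in K_-,\quad\ell\in K_0.$$
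Let $\Xi(T,\xi)$ be the truncation of $\log\bar x$ at order $z^n$. Wherever the $F_j$ are defined, put
$$S(\xi,\bar\pi,w^+,\bar w^-;T)=\sum_jF_j-(Q,\log\ell)+\big(\bar\pi,\Xi(T,\xi)\big). \tag{4.1}$$

**Theorem 2.** *For fixed $T\in\mathcal T$, the function (4.1) generates the canonical map $\bar V=(\mathrm{Ad}_TV)_+$, $\bar w_j=T(\lambda_j)w_j$. The matrix $T$ is a Darboux matrix if and only if $S$ is stationary at $T$ along all holomorphic families in $\mathcal T$ with fixed $\eta_i$. At stationary points,*
$$dS=(\pi,d\xi)+(d\bar\pi,\bar\xi)+\beta+\sum_i\mu_i\,d\eta_i,\qquad(\eta_i,\mu_i)\in\Gamma_{\varpi_i}. \tag{4.2}$$

*Proof.* Put $\bar g=Tg$, and factor $g$ and $\bar g$ as in (2.5). Then $\bar\xi=\Xi(T,\xi)$. Replacing $x$ by $e^\xi$ changes the $K_0$ factor of $Tx$ only by $1+O(z^{n+2})$. Hence
$$(Q,\log\ell)=(Q,\log\bar\ell_+)-(Q,\log\ell_+).$$
Identity (3.2) did not use (D3). Together with (2.6) and (3.6), it gives
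$$dS=(\pi,d\xi)+(d\bar\pi,\bar\xi)+\beta-\mathcal R. \tag{4.3}$$

For fixed $T$, the map $\xi\mapsto\bar\xi$ is invertible and $(\bar\pi,d\bar\xi)=(\pi,d\xi)+d(Q,\log\ell)$. So $\bar\pi$ is an invertible affine function of $\pi$, and the arguments of $S$ are independent coordinates. Since $\mathcal R=0$ for fixed $T$, the first assertion follows. Moreover, the derivative of $S$ along $\mathcal T$ is $-\mathcal R$.

If (D3) holds, the local calculation in Proposition 1 gives $\mathcal R=-\sum\mu_id\eta_i$. This proves stationarity and (4.2).

Conversely, let $Z$ be a scalar polynomial times a nilpotent element of $\mathfrak g$. For small $\epsilon$, Birkhoff's theorem gives $e^{\epsilon Z}T=T_\epsilon P_\epsilon$, with $T_\epsilon\in K$ and $P_\epsilon$ polynomial. Then $T_\epsilon\in\mathcal T$, and along this family $\delta T\,T^{-1}=Z-\mathrm{Ad}_T\delta P$. Therefore
$$\mathcal R=\sum_i\operatorname*{Res}_{\lambda=\eta_i}\langle TMT^{-1},Z\rangle.$$
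Nilpotent elements span $[\mathfrak g,\mathfrak g]$, and the central part of $TMT^{-1}$ equals that of $M$. If these sums vanish for all $Z$, then $TMT^{-1}$ has no pole at the $\eta_i$. ∎

For the AKNS flows with two points and $\varpi_1=\sigma_3/2$, the set $\mathcal T$ consists of the matrices of [2],
$$T=\frac1{\sqrt{(\lambda-\eta_1)(\lambda-\eta_2)}}\begin{pmatrix}\lambda-\eta_1+m_2&-m_1\\m_3&\lambda-\eta_2-m_2\end{pmatrix},\qquad m_1m_3=m_2(m_2+\eta_2-\eta_1).$$
The entry of $\Xi$ is the truncation of
$$\bar X=\frac{(\lambda-\eta_1+m_2)X-m_1}{m_3X+\lambda-\eta_2-m_2}.$$
Let $n\ge2$ and $X_1\ne\pm\bar X_1$. The first two coefficients of this series give
$$m_1=X_1-\bar X_1,\qquad m_2=\frac{\bar X_2-X_2+\eta_1X_1-\eta_2\bar X_1}{X_1+\bar X_1}. \tag{4.4}$$
So $\bar X_1,\bar X_2$ can replace $m_1,m_2$ as coordinates on $\mathcal T$. Substitute (4.4) into $\tilde S=S-\bar\pi_1\bar X_1-\bar\pi_2\bar X_2$. The stationarity conditions become $\bar\pi_i=-\partial\tilde S/\partial\bar X_i$ for $i=1,2$.

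Thus the two-point BT has, for every $n\ge2$, the **rational** generating function
$$\begin{aligned}\tilde S={}&\sum_j\frac{2\sqrt{(\lambda_j-\eta_1)(\lambda_j-\eta_2)}\,\phi_{1j}\bar\phi_{2j}-m_3\phi_{1j}^2-m_1\bar\phi_{2j}^2}{2(\lambda_j-\eta_2-m_2)}+\sum_{i=3}^n\bar\pi_i\,[z^i]\bar X\\&-2\gamma[z^{n+1}]\log\big(1-(\eta_2+m_2)z+m_3zX\big)-\gamma\,\frac{\eta_1^{n+1}+\eta_2^{n+1}}{n+1}.\end{aligned}$$
Its arguments are $X_1,\dots,X_n$, $\bar X_1,\bar X_2$, $\bar\pi_3,\dots,\bar\pi_n$, $\phi_{1j}$ and $\bar\phi_{2j}$. By (4.2), $\partial\tilde S/\partial\eta_i=\mu_i$. The function given in [2] for $n=2$, in other variables, involves a square root of the dynamical variables.

## 5 m-times repeated BTs for high-order constrained flows

The product of successive Darboux matrices at distinct points is again a Darboux matrix. Theorem 2 therefore applies directly to the $m$-times repeated two-point BT, without intermediate phase variables.

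For the AKNS flows put $\Pi=\prod_{i=1}^{2m}(\lambda-\eta_i)$. The elements of $\mathcal T$ are given by
$$\sqrt\Pi\;T=\begin{pmatrix}A&B\\C&D\end{pmatrix}=\lambda^mI+O(\lambda^{m-1}),\qquad AD-BC=\Pi,$$
with polynomial entries. The generating function is the stationary value, over these matrices, of
$$\begin{aligned}S={}&\sum_j\frac{2\sqrt\Pi\,\phi_{1j}\bar\phi_{2j}-C\phi_{1j}^2+B\bar\phi_{2j}^2}{2D}\bigg|_{\lambda=\lambda_j}+\sum_{i=1}^n\bar\pi_i\,[z^i]\frac{AX+B}{CX+D}\\&-2\gamma[z^{n+1}]\log\big(z^m(CX+D)\big)-\frac\gamma{n+1}\sum_{i=1}^{2m}\eta_i^{n+1}.\end{aligned}$$
Spectrality holds for each of the $2m$ parameters.

We can also repeat one-point BTs at the same point. This shows that the rational cases of Theorem 1 suffice to build all the others.

**Corollary.** *Let $\mathfrak l=\mathfrak h$ and $n\ge2$, and consider parameters $\eta$ for which $Q(\eta)$ is regular. Near the vacuum the maps $B(\eta,\varpi)$ commute. Each of them is a composition of such maps with $k\le2$, and hence of maps with rational generating functions.*

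*Proof.* We first show that in (D1) one can take $\hat R$ close to $1$ and such that $\mathrm{Ad}_{\hat R}M$ is $\mathfrak h$-valued.

Let $\mathfrak k$ be the Lie algebra of bounded holomorphic $\mathfrak g$-valued functions $Z$ on a small disc about $\eta$ for which $\mathrm{Ad}_{t^\varpi}Z$ is also holomorphic. By (D3), $\mathrm{Ad}_{e^b}M$ lies in $\mathfrak k$, and it is close to $Q$. The operator $\mathrm{ad}\,Q$ is invertible on the root components of $\mathfrak k$. The implicit function theorem gives a small $Z\in\mathfrak k$ such that $\hat R=e^Ze^b$ conjugates $M$ into $\mathfrak h$. Then
$$T=R\,t^\varpi\hat R,\qquad R=P\exp(-\mathrm{Ad}_{t^\varpi}Z).$$
Here $R^{-1}$ is close to $1$ and conjugates $\bar M$ into $\mathfrak h$.

Two such diagonalizing matrices differ by a left factor with values in the maximal torus, and this factor commutes with $t^\varpi$. It follows that a product of successive matrices $T$ has the same local form at each of its points, with the coweights at a common point added.

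The quotient of two Darboux matrices with the same local forms is regular on $\mathbb C$. By (D2) it equals $1$ at infinity, so it is identically $1$. A composition therefore depends only on the total coweight at each point. This gives commutativity, and reduces the last assertion to writing $\varpi$ as a sum of coweights with $k\le2$.

In each simple factor, the Weyl conjugates of the coroot of the highest root have $k=2$ and generate the coroot lattice. Every class of coweights modulo that lattice contains one with $k\le1$ [15]. ∎

## 6 Conclusion

The generating functions found in [2] for the lowest orders extend to all orders and all reductive Lie algebras through (3.7) and (4.1). In particular, this settles the extension to binary constrained flows proposed there. For one-point BTs with $k\le n$, the function (3.7) is rational precisely when $k\le2$. In that range it is computed by Gauss decompositions and at most one linear system.

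The rationality criterion refers to the coordinates $(\xi,\bar\zeta)$, and for $k\ge3$ we have only a lower bound on the algebraic degree. For $k>n$, Proposition 1 still gives canonicity and spectrality, but we have not obtained a one-point formula in independent coordinates.
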